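\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\diam}{\operatorname{diam}}


\begin{document}

\title[KMS states by contraction]{KMS states for generalized gauge actions on $k$-graph $C^*$-algebras: a proof by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farsi, Gillaspy, Larsen and Packer proved that, for a finite, strongly connected $k$-graph $\Lambda$, the KMS simplex of a generalized gauge action on $C^*(\Lambda)$ is the state space of $C^*(\Per\Lambda)$. We give a short proof which uses neither groupoids nor measures. The iterates of one averaging operator on $C^*(\Lambda)$ converge to a projection onto a central copy of $C^*(\Per\Lambda)$. This single fact both constructs the KMS states and shows that there are no others. We also derive their formula and the accompanying result on Hausdorff measure.
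\end{abstract}

\maketitle

\section{Introduction}

The equilibrium states of a higher-rank graph $C^*$-algebra detect the periodicity of the underlying graph. For a finite, strongly connected $k$-graph $\Lambda$, an Huef, Laca, Raeburn and Sims \cite[Theorem 7.1]{aHLRS} identified the KMS$_1$ states of the preferred dynamics on $C^*(\Lambda)$ with the states of $C^*(\Per\Lambda)$, where $\Per\Lambda\subseteq\Z^k$ is the periodicity group. McNamara \cite{McNamara} introduced more general dynamics $\alpha^{y,\beta}$, built from a functor $y:\Lambda\to[0,\infty)$ and a number $\beta>0$. The main theorem of Farsi, Gillaspy, Larsen and Packer \cite[Theorem 4.8]{FGLP} says that the KMS$_\beta$ simplex of $\alpha^{y,\beta}$ is again the state space of $C^*(\Per\Lambda)$. The aim of this paper is to give a simpler proof of that result, which is Theorem \ref{thm:main} below.

The earlier proofs go through a measure on the infinite path space. The argument for $y=0$ in \cite[Sections 8--10]{aHLRS} shows that all KMS states induce the same measure, and that paths with a period outside $\Per\Lambda$ form a null set. It deduces a formula for KMS states, and then separately constructs them as integrals of vector states. Christensen \cite{christensen} describes the extremal KMS states of a large class of groupoid algebras, using Neshveyev's theorem on measurable fields of states \cite{neshveyev} and Choquet theory. The proof in \cite{FGLP} combines Christensen's results, a weighted version of the null set statement, and the theorem of \cite{aHLRS} itself.

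Here we work directly in $C^*(\Lambda)$, with a unital operator
\[
L(a)=\sum_{\lambda\in\Lambda}c(\lambda)\,s_\lambda^*as_\lambda
\]
whose coefficients are all strictly positive. For a monomial $a=s_\mu s_\nu^*$, Lemma \ref{lem:path} allows us to split off a fixed fraction of $L$ which sends $a$, and everything obtained from $a$ by further averaging, into a central copy of $C^*(\Per\Lambda)$. Hence $L^N(a)$ converges geometrically (Proposition \ref{prop:limit}). Up to a rescaling at the vertices, KMS states are the states invariant under the operators from which $L$ is averaged, so the limit determines them all. Beyond basic $C^*$-algebra theory, the proof quotes only Perron's theorem for positive matrices and the gauge-invariant uniqueness theorem. In particular, the case $y=0$ is proved along with the rest.

Several ingredients are borrowed. The relation between KMS states and transfer operators is well established \cite{PWY,exel}, and commuting transfer operators on the path space of a $k$-graph are studied in \cite{FHKP}. The central unitaries come from \cite{DY,CKSS,aHLRS}, and the factorization argument in Lemma \ref{lem:central} is that of \cite[Lemma 5.1]{aHLRS}. Annihilating a monomial by compressing it to a path which witnesses aperiodicity is a standard device from uniqueness and simplicity theorems; cf.~\cite{kp,robertson-sims} and \cite[Section 8]{aHLRS}. The contraction estimate is Doeblin's classical argument for Markov chains; cf.~\cite[Theorem 4.9]{LPW}. Different averaging procedures for one-vertex $k$-graphs occur in \cite{DY,yang}. What is new, to our knowledge, is the use of Doeblin's argument on the whole of $C^*(\Lambda)$, modulo the central unitaries, in place of the measure theory.

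The proof occupies Sections \ref{sec:prelim}--\ref{sec:kms}. For completeness, Section \ref{sec:hausdorff} obtains the other principal result of \cite{FGLP}, on Hausdorff measure, from the usual mass distribution argument.

\section{Preliminaries on higher-rank graphs}\label{sec:prelim}

A \emph{$k$-graph} \cite{kp} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that each path of degree $m+n$ is uniquely a product $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We put $\Lambda^n=d^{-1}(n)$ and call $\Lambda^0$ the set of vertices. In expressions such as $u\Lambda^nv$, a vertex on the left prescribes the range and a vertex on the right prescribes the source. Throughout, $\Lambda$ is \emph{finite} (each $\Lambda^n$ is finite) and \emph{strongly connected} (each $u\Lambda v$ is nonempty). As usual each $\Lambda^{e_i}$ is taken to be nonempty; otherwise the dynamics below is undefined.

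The algebra $C^*(\Lambda)$ is universal for partial isometries $s_\lambda$ such that the $s_v$, $v\in\Lambda^0$, are orthogonal projections, $s_\lambda s_\nu=s_{\lambda\nu}$ for composable paths, $s_\lambda^*s_\lambda=s_{s(\lambda)}$, and $s_v=\sum_{\lambda\in v\Lambda^n}s_\lambda s_\lambda^*$ for all $n$. The monomials $s_\mu s_\nu^*$ span a dense $*$-subalgebra, and
\begin{equation}\label{eq:CK}
\sum_{\lambda\in\Lambda^n}s_\lambda s_\lambda^*=1,\qquad
s_\mu^*s_\nu=\delta_{\mu,\nu}\,s_{s(\mu)}\quad\text{if }d(\mu)=d(\nu).
\end{equation}

\subsection{$\R_+$-functors and the dynamics}
Fix $\beta>0$ and an \emph{$\R_+$-functor}, that is, a map $y:\Lambda\to[0,\infty)$ with $y(\lambda\nu)=y(\lambda)+y(\nu)$. Define $\Lambda^0\times\Lambda^0$ matrices by
\[
B^n(u,v)=\sum_{\lambda\in u\Lambda^nv}e^{-\beta y(\lambda)},\qquad n\in\N^k.
\]
Unique factorization gives $B^mB^n=B^{m+n}$. Let $\rho_i$ be the spectral radius of $B_i(y,\beta):=B^{e_i}$, and write $\rho^n=\prod_i\rho_i^{n_i}$. We include the standard proof of the following fact; cf.~\cite[Proposition 3.1]{aHLRS}.

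\begin{lemma}\label{lem:PF}
Each $\rho_i$ is positive, and there are strictly positive vectors $\xi,\eta$, unique up to scaling, with $B^n\xi=\rho^n\xi$ and $\eta B^n=\rho^n\eta$ for all $n$.
\end{lemma}

\begin{proof}
By strong connectivity, some finite sum $D$ of the matrices $B^n$ has strictly positive entries. Perron's theorem says that such a matrix has a one-dimensional eigenspace spanned by a strictly positive vector $\xi$. Since $B^{e_i}\ne0$ commutes with $D$, we have $B^{e_i}\xi=t_i\xi$ with $t_i>0$. Conjugating $B^{e_i}$ by $\operatorname{diag}(\xi)$ gives a nonnegative matrix whose row sums all equal $t_i$, so $t_i=\rho_i$. Any other solution lies in the same eigenspace of $D$. For $\eta$, take transposes.
\end{proof}

We normalize $\xi$ by $\sum_v\xi_v=1$. Note that the lemma forces all the sets $v\Lambda^n$ and $\Lambda^nv$ to be nonempty. The \emph{generalized gauge action} is given by
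\begin{equation}\label{eq:action}
\alpha^{y,\beta}_t(s_\lambda)=w(\lambda)^{-it/\beta}s_\lambda,
\qquad\text{where}\quad w(\lambda)=e^{-\beta y(\lambda)}\rho^{-d(\lambda)}.
\end{equation}
The monomials are analytic and their span is invariant. So, by the definition in \cite[Section 5.3.1]{BR}, a state $\phi$ is KMS$_\beta$ for $\alpha^{y,\beta}$ iff
\begin{equation}\label{eq:KMS}
\phi(s_\mu s_\nu^*a)=w(\mu)w(\nu)^{-1}\phi(as_\mu s_\nu^*)
\quad\text{for all }\mu,\nu\in\Lambda,\ a\in C^*(\Lambda).
\end{equation}

\subsection{Periodicity and central unitaries}
An \emph{infinite path} $x\in\Lambda^\infty$ is a family of paths $x(m,n)\in\Lambda^{n-m}$, for $m\le n$ in $\N^k$, with $x(m,n)x(n,p)=x(m,p)$. Its range is $r(x)=x(0,0)$, and its shifts are defined by $(\sigma^px)(m,n)=x(m+p,n+p)$. The cylinder $Z(\lambda)$ consists of the infinite paths $\lambda x$ which begin with $\lambda$. It is nonempty because every $v\Lambda^n$ is.

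The \emph{periodicity group} $\Per\Lambda$ is the subgroup of $\Z^k$ generated by the differences $m-n$ for which $\sigma^m=\sigma^n$. It makes no difference to require this equality only on one cylinder $Z(v)$, as in \cite{FGLP}: by strong connectivity, every infinite path is a shift of a path in $Z(v)$.

Represent $C^*(\Lambda)$ on $\ell^2(\Lambda^\infty\times\Z^k)$ by
\[
s_\lambda\delta_{x,j}=\begin{cases}\delta_{\lambda x,\,j+d(\lambda)},& r(x)=s(\lambda),\\ 0,&\text{else.}\end{cases}
\]
The gauge-invariant uniqueness theorem \cite[Theorem 3.4]{kp} states that a representation is faithful if it is nonzero on every $s_v$ and its image carries an action of $\T^k$ under which $z\in\T^k$ multiplies each $s_\lambda$ by $z^{d(\lambda)}$. Here the unitaries $\delta_{x,j}\mapsto z^j\delta_{x,j}$ implement such an action, so we identify $C^*(\Lambda)$ with its image.

The translations $U_g\delta_{x,j}=\delta_{x,j+g}$, $g\in\Z^k$, commute with $C^*(\Lambda)$. Their restriction to the abelian group $\Per\Lambda$ is a multiple of its regular representation, and therefore
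\[
\cC:=C^*(U_g\mid g\in\Per\Lambda)\cong C^*(\Per\Lambda).
\]

\begin{lemma}\label{lem:central}
If $\sigma^m=\sigma^n$, then for each $\mu\in\Lambda^m$ there is $\mu'\in\Lambda^ns(\mu)$ with $\mu x=\mu'x$ for all $x\in Z(s(\mu))$, so that $s_\mu=U_{m-n}s_{\mu'}$. Moreover, $\cC$ is a central subalgebra of $C^*(\Lambda)$.
\end{lemma}

\begin{proof}
Choose $\gamma\in\Lambda^nr(\mu)$ and factor $\gamma\mu=\gamma'\mu'$ with $d(\gamma')=m$. Then
\[
\mu x=\sigma^n(\gamma\mu x)=\sigma^m(\gamma'\mu'x)=\mu'x.
\]
By \eqref{eq:CK}, $U_{m-n}^*=\sum_{\mu\in\Lambda^m}s_{\mu'}s_\mu^*$ belongs to $C^*(\Lambda)$. These unitaries generate $\cC$.
\end{proof}

\section{$\R_+$-functors and averaging operators}\label{sec:averaging}

For $m,n\in\N^k$, define $V_{m,n}\in\cC$ to be $U_{m-n}$ if $\sigma^m=\sigma^n$, and $0$ otherwise.

\begin{lemma}\label{lem:path}
Let $\mu\in\Lambda^m$ and $\nu\in\Lambda^n$. There is $\tau\in\Lambda$ such that
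\[
s_{\gamma\tau}^*\,s_\mu s_\nu^*\,s_{\gamma\tau}\in\C\,V_{m,n}\,s_{s(\tau)}
\quad\text{for all }\gamma\in\Lambda r(\tau).
\]
\end{lemma}

\begin{proof}
If $\sigma^m=\sigma^n$, take any $\tau\in\Lambda^n$. We have $s_\mu s_\nu^*=U_{m-n}s_{\mu'}s_\nu^*$ with $d(\mu')=d(\nu)\le d(\gamma\tau)$. By \eqref{eq:CK}, $s_{\gamma\tau}^*s_{\mu'}s_\nu^*s_{\gamma\tau}$ is either $s_{s(\tau)}$ or $0$.

Otherwise, choose $x\in\Lambda^\infty$ and $l\in\N^k$ with $x(m,m+l)\ne x(n,n+l)$, and take $\tau=x(0,m+n+l)$. Suppose that the product is nonzero. Then the ranges of $s_\mu^*s_{\gamma\tau}$ and $s_\nu^*s_{\gamma\tau}$ share a basis vector, so $\sigma^m(\gamma\tau x')=\sigma^n(\gamma\tau x'')$ for some $x',x''$. Applying $\sigma^{d(\gamma)}$ gives $\sigma^m(\tau x')=\sigma^n(\tau x'')$. But these paths begin with $x(m,m+l)$ and $x(n,n+l)$ respectively, a contradiction.
\end{proof}

Suppose that $f:\Lambda\to[0,\infty)$ has the same finite sum $t$ over each set $\Lambda v$. Then
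\[
T_f(a):=\sum_{\lambda\in\Lambda}f(\lambda)\,s_\lambda^*as_\lambda
\]
converges absolutely and defines a positive $\cC$-linear map on $C^*(\Lambda)$ with $T_f(1)=t$. The terms with source $v$ add up to an element of $s_vC^*(\Lambda)s_v$ of norm at most $t\|a\|$. These corners are orthogonal, so
\begin{equation}\label{eq:norm}
\|T_f\|\le t.
\end{equation}

Put $q(\lambda)=\eta_{r(\lambda)}w(\lambda)/\eta_{s(\lambda)}$. This function is multiplicative, and the equation $\eta B^n=\rho^n\eta$ says that it sums to $1$ over each $\Lambda^nv$. Consequently the maps
\[
L_n(a)=\sum_{\lambda\in\Lambda^n}q(\lambda)\,s_\lambda^*as_\lambda,\qquad n\in\N^k,
\]
satisfy $L_mL_n=L_{m+n}$, and they are positive contractions which fix $\cC$ pointwise. Their average
\[
L=\sum_{n\in\N^k}2^{-(k+n_1+\dots+n_k)}L_n
\]
is also a positive contraction fixing $\cC$. It has the form $T_c$, where $c$ sums to $1$ over each $\Lambda v$ and $c(\lambda)>0$ for \emph{every} $\lambda\in\Lambda$.

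\begin{prop}\label{prop:limit}
For each $a\in C^*(\Lambda)$, the sequence $L^N(a)$ converges in norm to an element $P(a)\in\cC$. The map $P$ is positive, unital and $\cC$-linear, and $PL_n=P$ for all $n$. Moreover, $P(s_\mu s_\nu^*)\in\C\,V_{d(\mu),d(\nu)}$.
\end{prop}

\begin{proof}
Let $a=s_\mu s_\nu^*$ and $V=V_{d(\mu),d(\nu)}$. With $\tau$ as in Lemma \ref{lem:path}, $a$ lies in the closed subspace
\[
E=\{b\in C^*(\Lambda)\mid s_{\gamma\tau}^*bs_{\gamma\tau}\in\C Vs_{s(\tau)}\text{ for all }\gamma\in\Lambda r(\tau)\}.
\]
Since $s_\lambda s_{\gamma\tau}$ is $s_{\lambda\gamma\tau}$ or $0$, every $T_f$ maps $E$ into $E$.

For each vertex $v$ choose $\kappa_v\in s(\tau)\Lambda v$, and set
\[
R(b)=\sum_{v\in\Lambda^0}s_{\tau\kappa_v}^*bs_{\tau\kappa_v},\qquad
\varepsilon=\min_{v}c(\tau\kappa_v)>0,\qquad T=L-\varepsilon R.
\]
If $s_\tau^*bs_\tau=tVs_{s(\tau)}$, then $R(b)=tV\sum_vs_v=tV$. Thus $R(E)\subseteq\C V$. The coefficients of $T$ are nonnegative and sum to $1-\varepsilon$ over each $\Lambda v$. Hence $T(E)\subseteq E$, and $\|T\|\le1-\varepsilon$ by \eqref{eq:norm}. Because $L=T+\varepsilon R$ fixes $V$, induction on $N$ gives
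\[
L^N(a)=z_N+T^N(a)\quad\text{with } z_N\in\C V.
\]
Applying $L^j$, we obtain
\[
\|L^{N+j}(a)-z_N\|\le(1-\varepsilon)^N\quad\text{for all }j\ge0.
\]
So $L^N(a)$ is Cauchy, with limit in $\C V$.

The $L^N$ are contractions and the monomials have dense span, so $L^N(a)$ converges to an element of $\cC$ for every $a$. The limit map is positive, unital and $\cC$-linear because $L$ is. Finally, $L_n$ commutes with $L$ and fixes $\cC$, whence $PL_n=L_nP=P$.
\end{proof}

\section{KMS states associated to $(y,\beta)$}\label{sec:kms}

We first express the KMS condition as invariance under the maps
\[
K_n(a)=\sum_{\lambda\in\Lambda^n}w(\lambda)\,s_\lambda^*as_\lambda,\qquad n\in\N^k.
\]

\begin{lemma}\label{lem:invariant}
A state $\phi$ is KMS$_\beta$ for $\alpha^{y,\beta}$ iff $\phi\circ K_n=\phi$ for all $n\in\N^k$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:KMS} is equivalent to its special case
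\begin{equation}\label{eq:KMS-gen}
\phi(s_\lambda a)=w(\lambda)\phi(as_\lambda)\quad\text{for all }\lambda\in\Lambda,\ a\in C^*(\Lambda),
\end{equation}
since taking adjoints in \eqref{eq:KMS-gen} gives $\phi(s_\lambda^*a)=w(\lambda)^{-1}\phi(as_\lambda^*)$. If \eqref{eq:KMS-gen} holds, then $\phi(K_n(a))=\sum_{\lambda\in\Lambda^n}\phi(s_\lambda s_\lambda^*a)=\phi(a)$. Conversely, \eqref{eq:CK} gives
\[
K_{d(\lambda)}(s_\lambda a)=w(\lambda)\,s_{s(\lambda)}as_\lambda=w(\lambda)K_0(as_\lambda),
\]
and applying an invariant state yields \eqref{eq:KMS-gen}.
\end{proof}

\begin{thm}[{\cite[Theorem 4.8]{FGLP}}]\label{thm:main}
For every finite, strongly connected $k$-graph $\Lambda$, every $\R_+$-functor $y$ and every $\beta>0$, restriction to $\cC\cong C^*(\Per\Lambda)$ is an affine homeomorphism from the KMS$_\beta$ simplex of $(C^*(\Lambda),\alpha^{y,\beta})$ onto the state space of $C^*(\Per\Lambda)$.
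\end{thm}

\begin{proof}
Let $h=\sum_v\eta_vs_v$, a positive invertible element. The definition of $q$ gives
\begin{equation}\label{eq:conjugate}
K_n(a)=h\,L_n(h^{-1}a).
\end{equation}
Since $V_{0,0}=1$, each $P(s_v)$ is a scalar, and so $P(h^{-1})$ is a strictly positive scalar. Rescaling $\eta$ does not affect $q$ or $P$, so we may assume that $P(h^{-1})=1$. Define $Q:C^*(\Lambda)\to\cC$ by
\[
Q(a)=P(h^{-1}a)=P\Big(\sum_v\eta_v^{-1}s_vas_v\Big),
\]
where the second equality is $P=PL_0$. Then $Q$ is positive and $\cC$-linear, and it fixes $\cC$ pointwise. Also $QK_n=Q$, by \eqref{eq:conjugate} and $PL_n=P$.

If $\psi$ is a state of $\cC$, then $\psi\circ Q$ is therefore a state which extends $\psi$ and is invariant under every $K_n$. It is KMS$_\beta$ by Lemma \ref{lem:invariant}.

Conversely, let $\phi$ be a KMS$_\beta$ state. By Lemma \ref{lem:invariant} and \eqref{eq:conjugate}, the functional $b\mapsto\phi(hb)$ is invariant under every $L_n$, hence under $L$, and hence under $P$. Taking $b=h^{-1}a$ gives $\phi(a)=\phi(hQ(a))$ for all $a$. The right-hand side is unchanged when $a$ is replaced by $Q(a)$, so $\phi=\phi\circ Q$.

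Thus $\phi\mapsto\phi|_{\cC}$ and $\psi\mapsto\psi\circ Q$ are mutually inverse. Both are affine and weak$^*$ continuous.
\end{proof}

The explicit formula of \cite{FGLP} can now be read off. Call $(\mu,\nu)$ a \emph{periodic pair} if $s(\mu)=s(\nu)$ and $\mu x=\nu x$ for all $x\in Z(s(\mu))$.

\begin{cor}\label{cor:formula}
The KMS$_\beta$ state $\phi$ which extends a state $\psi$ of $\cC$ is given by
\[
\phi(s_\mu s_\nu^*)=\begin{cases}
w(\mu)\,\xi_{s(\mu)}\,\psi(U_{d(\mu)-d(\nu)}),&(\mu,\nu)\text{ a periodic pair},\\
0,&\text{else.}\end{cases}
\]
It is extremal iff $g\mapsto\psi(U_g)$ is a character of $\Per\Lambda$.
\end{cor}

\begin{proof}
The equations $\phi(K_n(s_v))=\phi(s_v)$ say that $(\phi(s_v))_v$ is an eigenvector of each $B^n$ with eigenvalue $\rho^n$. Its entries sum to $1$, so it equals $\xi$ by the proof of Lemma \ref{lem:PF}. As $Q(s_v)$ is a scalar, $Q(s_v)=\xi_v$.

Let $m=d(\mu)$ and $n=d(\nu)$. If $\sigma^m\ne\sigma^n$, then $Q(s_\mu s_\nu^*)=0$ by Proposition \ref{prop:limit}. In this case $(\mu,\nu)$ is not periodic, since applying $\sigma^{m+n}$ to $\mu x=\nu x$ would give $\sigma^n=\sigma^m$ on $Z(s(\mu))$, hence everywhere. If $\sigma^m=\sigma^n$, then $(\mu,\nu)$ is periodic iff $\nu=\mu'$, and
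\[
\phi(s_\mu s_\nu^*)=w(\mu)\,\phi(U_{m-n}s_\nu^*s_{\mu'})
=\delta_{\nu,\mu'}\,w(\mu)\,\xi_{s(\mu)}\,\psi(U_{m-n}).
\]
The last assertion holds because the pure states of $\cC$ are its characters.
\end{proof}

\begin{rmk}
Theorem \ref{thm:main} also accounts for the KMS$_\beta$ states of $\alpha^{y,\theta}$ for any $\theta>0$, as in \cite[Proposition 4.5]{FGLP}. If $\phi$ is such a state, applying it to $s_v=\sum_{\lambda\in v\Lambda^{e_i}}s_\lambda s_\lambda^*$ shows that $(\phi(s_v))_v$ is an eigenvector of $B_i(y,\beta)$ with eigenvalue $\rho(B_i(y,\theta))^{\beta/\theta}$, where $\rho(\cdot)$ denotes the spectral radius. Pairing with $\eta$ shows that this eigenvalue is $\rho_i$. Hence $\alpha^{y,\theta}=\alpha^{y,\beta}$ by \eqref{eq:action}.
\end{rmk}

\section{Ultrametrics and Hausdorff structure}\label{sec:hausdorff}

We finish by recovering \cite[Corollary 6.17]{FGLP}. The projection $s_\lambda s_\lambda^*$ is multiplication by the indicator function of $Z(\lambda)$, so these projections generate a copy of $C(\Lambda^\infty)$, where $\Lambda^\infty$ has the compact topology generated by the cylinders. By Corollary \ref{cor:formula}, every KMS$_\beta$ state restricts there to the probability measure $M$ with
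\[
M(Z(\lambda))=w(\lambda)\,\xi_{s(\lambda)}.
\]
This is the measure $\mu_{y,\beta}$ of \cite{FGLP}.

Put $p_0=0$ and $p_j=p_{j-1}+e_i$, where $i\equiv j \pmod k$. Call the sets $Z(\lambda)$, $\lambda\in\Lambda^{p_j}$, the \emph{cells of level $j$}, and regard $\Lambda^\infty$ as the cell of level $-1$. These partitions refine one another and generate the topology. The distance $d_{y,\beta}$ of \cite{FGLP} between distinct points is $M(C)^{1/\beta}$, where $C$ is the smallest cell containing both.

The hypothesis in \cite{FGLP} is that all $\rho_i>1$ if $\Lambda$ has one vertex, and otherwise that some $\rho_i$ exceeds every entry of $B^{e_i}$. Either condition implies the hypothesis below. Indeed, if $|v\Lambda^{e_i}|=1$ for all $v$, then each row of $B^{e_i}$ has a single nonzero entry, so $\rho_i$ is at most the largest entry, which is at most $1$.

\begin{prop}
Suppose that $|v\Lambda^{e_i}|\ge2$ for some $v$ and $i$. Then $d_{y,\beta}$ is an ultrametric inducing the cylinder topology. The Hausdorff dimension of $(\Lambda^\infty,d_{y,\beta})$ is $\beta$, and the Hausdorff measure $H^\beta$ equals $M$.
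\end{prop}

\begin{proof}
By strong connectivity, and because paths can be extended in every degree, there is $p\in\N^k$ with $|u\Lambda^p|\ge2$ for all vertices $u$. The function $\lambda\mapsto M(Z(\lambda))/\xi_{r(\lambda)}$ is strictly positive and multiplicative, and it sums to $1$ over each $u\Lambda^n$. Its maximum $t$ on $\Lambda^p$ is thus less than $1$, and $M(Z(\lambda))\le t^N$ whenever $d(\lambda)\ge Np$. So the largest measure of a cell of level $j$ tends to $0$, and points are null.

Cells which meet are nested, which gives the ultrametric inequality. Each cell $C$ has $(\diam C)^\beta\le M(C)$, and distinct cells of the same level are a positive distance apart. Hence the two topologies agree.

If $Y\subseteq\Lambda^\infty$ has at least two points, consider the last level at which $Y$ lies in a single cell $C$. Then $Y$ meets two cells of the next level, so $(\diam Y)^\beta=M(C)$. It follows that every countable cover $\{Y_l\}$ of a compact set $X$ satisfies $\sum_l(\diam Y_l)^\beta\ge M(X)$. On the other hand, for the cover of $X$ by the cells of level $j$ which meet it, this sum is at most the measure of their union, and these unions decrease to $X$. Thus $H^\beta=M$ on compact sets, and hence on Borel sets. Since $H^\beta(\Lambda^\infty)=1$, the Hausdorff dimension is $\beta$.
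\end{proof}

\end{document}
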